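# Infrared Phases of $\mathcal N=1$ Quivers of $T_N$ Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the infrared phase of every generalized quiver built from $T_N$ theories, bifundamentals and adjoints, with $N\ge3$, two blocks at each $\mathcal N=1$ gauge node, and no superpotential. Under two standard dynamical assumptions, the phase is the unique solution of a concave maximization problem, which we solve for an arbitrary graph. Many gauge nodes are driven free. In particular, the chains $\mathcal S_\ell$ that Bah and Wecht proposed as SCFTs for all $\ell$ are fully interacting only for $\ell=0,1,3$, and we identify the endpoints in all other cases. The $a$-theorem violations found for these chains then disappear. On any quiver, the corresponding Higgs and mass flows lower $a$ by at least $(N^2-2)/8$.

## 1. Introduction

A theory with many gauge groups has many candidate infrared phases, because each coupling may either reach an interacting fixed point or be driven to zero by the others. For a given candidate, $a$-maximization [2] gives the exact R-symmetry. It does not say which candidate occurs.

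This matters for theories assembled from Gaiotto's $T_N$ blocks [3]. Quivers of this kind with superpotentials were studied in [4,5]. Bah and Wecht [1] removed the superpotential and considered the chain $\mathcal S_\ell$, in which two $T_N$'s are joined by $\ell$ bifundamentals. They also considered three variants. In $\mathcal S^\square_\ell$ one $T_N$ is replaced by $N$ flavors, in $\mathcal S^\circ_\ell$ it is replaced by an adjoint, and in $\mathcal S_{\ell,k}$ an adjoint is added at one node. They argued that the first two families are SCFTs for every $\ell$. Flows from these to the last two families appeared to violate the $a$-theorem [6], so the last two were rejected.

McGrane and Wecht [7] extended the construction to a family of blocks $T_{N,k}$. They re-examined the flows and argued that some of the rejected theories may be conformal after all. Bah and Bobev [8] observed that Lagrangian linear quivers without superpotential break at nodes carrying an adjoint. To our knowledge, it has not been noticed that most of the $\mathcal S_\ell$ fixed points are themselves never reached.

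Several of our ideas have precedents. Barnes, Intriligator, Wecht and Wright [9] showed for two nodes that one coupling can drive another free. Kutasov [10] interpreted the Lagrange multipliers of $a$-maximization as couplings. Hook [11] conjectured that one should maximize $a$ subject to inequalities, so that the multipliers are non-negative, and related this to the independence of the infrared physics from holomorphic parameters. For the present class of theories we derive Hook's rule, prove that it has exactly one solution, and find that solution.

Our results are:

1. A unique infrared phase for every quiver, a recursion that computes its R-charges, and a necessary and sufficient condition for all nodes to interact.
2. The phases of all four families of [1], for all $\ell$ and all $N\geq3$, and of their analogues with $T_{N,k}$ blocks.
3. A classification of the fully interacting networks made by joining $\mathcal S_\ell$ chains along a regular graph.
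4. Positive lower bounds on the decrease of $a$ along Higgs and mass flows, valid on every graph.

The statements about the maximization problem are proved unconditionally. Their identification with infrared physics rests on the two assumptions of Section 2.3. As in [1], the existence of strongly coupled fixed points is assumed rather than proved.

Section 2 sets up the problem and Section 3 solves it in general. Section 4 treats chains and networks, Section 5 treats flows, and Section 6 concludes.

## 2. Review and Setup

### 2.1 Blocks and quivers

Throughout, $N\ge3$. A *block* is an $\mathcal N=2$ SCFT with some commuting $SU(N)$ flavor groups, its *legs*, each with ${\rm Tr}\,R_{\mathcal N=2}T^aT^b=-N\delta^{ab}$. Its anomalies are those of $n_h$ hypermultiplets and $n_v$ vector multiplets, and we require $n_h>n_v\geq0$. We also count an adjoint chiral field $X$ as a block with one leg. The main examples are [7,12]:

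| block | legs | $n_h$ | $n_v$ |
|---|---|---|---|
| $T_N$ | 3 | $\frac23(N^3-N)$ | $\frac16(4N^3-9N^2-N+6)$ |
| $T_{N,k}$, $2\le k\le N-1$ | 2 | $kN^2-\frac13(k^3-k)$ | $(k-1)N^2+1-\frac16k(k+1)(2k+1)$ |
| bifundamental $H=Q\oplus\widetilde Q$ | 2 | $N^2$ | 0 |
| adjoint $X$ | 1 | $\frac12(N^2-1)$ | 0 |

Here $T_{N,N-1}$ is the $T_N$ theory. An $H$ with one ungauged leg is a set of $N$ flavors.

A *quiver* is a graph $\Gamma=(V,E)$ whose vertices are blocks. Each edge $e=uv$ is a gauge node: an $\mathcal N=1$ $SU(N)$ vector multiplet coupled to one leg of $u$ and one leg of $v\ne u$. Multiple edges are allowed, and $W=0$. Every node is asymptotically free, with a strong scale $\Lambda_e$.

On each block define $R_0=I_3+\frac12R_{\mathcal N=2}$ and $F=2I_3-R_{\mathcal N=2}$. The fields $Q,\widetilde Q,X$ have $R_0=\frac12$ and $F=1$. The remaining flavor symmetries are baryonic or non-abelian and do not mix with the R-symmetry. So the trial R-symmetry is
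$$R=R_0+\tfrac16\sum_v y_vF_v ,$$
and a decoupled block has $y_v=1$. The anomaly at the node $e=uv$ is
$${\rm Tr}\,R\,T^aT^b=\tfrac N6\,\sigma_e\,\delta^{ab},\qquad \sigma_e=y_u+y_v .\tag{2.1}$$
A weak coupling $g_e$ is relevant if $\sigma_e>0$ and irrelevant if $\sigma_e<0$.

Let $\hat a=3{\rm Tr}R^3-{\rm Tr}R=\frac{32}3a$. Each node contributes $2(N^2-1)$, and each block contributes
$$\hat a_v(y)=2n_h\,\chi(y)+n_v\Big(2+\frac y3-\frac{y^3}9\Big),\qquad \chi(y)=3\Big(\frac y6-\frac12\Big)^3-\Big(\frac y6-\frac12\Big).$$
On $[-1,1]$, $\chi$ increases from $-\frac29$ to $\frac29$. Define
$$p_v(y)=12\,\hat a_v'(y)=n_h(1-y)(5-y)+4n_v(1-y^2).\tag{2.2}$$
The derivative $p_v'$ is linear in $y$, with $p_v'(-1)=-8(n_h-n_v)$ and $p_v'(1)=-4n_h-8n_v$. Hence **$p_v$ is strictly decreasing on $[-1,1]$, and $p_v(1)=0$.** In particular, $A(y)=\sum_v\hat a_v(y_v)$ is strictly concave on $[-1,1]^V$.

### 2.2 Candidate fixed points

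For $S\subset E$, let $\Gamma_S=(V,S)$. Let $y^S$ be the result of $a$-maximization subject to $\sigma_e=0$ for $e\in S$. It is found one component of $\Gamma_S$ at a time.

- An isolated vertex has $y=1$.
- A component containing an odd cycle has $y=0$.
- A bipartite component with color classes $V_\pm$ has $y=\pm x$ on $V_\pm$, where
$$\sum_{V_+}p_v(x)=\sum_{V_-}p_v(-x).\tag{2.3}$$

By monotonicity, (2.3) has exactly one root in $(-1,1)$. This root is a local maximum of $A$, and a cubic has no other. For $\mathcal S_1$, (2.3) reproduces the value $\hat\alpha=-x/6$ of [1].

Every candidate passes the usual unitarity test. On a block with an interacting node, $|y|<1$, so
$$R=(1+\tfrac y3)I_3+(\tfrac12-\tfrac y6)R_{\mathcal N=2}$$
exceeds $\frac23$ for Higgs branch operators with $I_3\geq1$ and for Coulomb branch operators. The fields $Q,\widetilde Q,X$ have $R>\frac13$ and are not gauge invariant by themselves. This test therefore cannot choose between candidates.

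Call $S$ **attractive** if the couplings outside $S$, when small, flow to zero at the candidate $y^S$. For a function $\nu$ on edges, write $\nu(v)=\sum_{e\ni v}\nu_e$. Attractiveness amounts to two conditions:

(i) $\sigma_e(y^S)\le0$ for all $e$.

(ii) If $\nu(v)=0$ for all $v$ and $\nu_e\ge0$ outside $S$, then $\nu_e=0$ outside $S$.

Condition (ii) handles marginal couplings. By [13], these are marginally irrelevant unless a non-negative combination of them is neutral under all flavor symmetries of the fixed point. Such a combination is exactly a $\nu$ violating (ii).

### 2.3 Assumptions

**(A1)** In the infrared, some set $E\setminus S$ of nodes becomes free. What remains is the infrared theory of $\Gamma_S$, an SCFT in which all nodes of $S$ interact and the R-symmetry is given by $y^S$.

**(A2)** The set $S$ does not jump as the nonzero holomorphic scales $\Lambda_e$ are varied.

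Assumption (A1) is that of [1], weakened to allow $S\neq E$. Assumption (A2) is the usual absence of phase transitions in holomorphic couplings.

There is a specific reason to trust (A2) here. The symmetries $R_0$ and $e^{i\pi F_v/N}$, for each $v$ separately, are anomaly free. A chiral operator built from the blocks with $R_0=2$ has $|F_v|\le4<2N$. If it is invariant, it thus has all $F_v=0$, and so $R=2$ at every candidate. No relevant superpotential can therefore be generated. Since an SCFT also has no relevant D-terms [13], each endpoint should attract an open set of scales, and the connected space of scales cannot be split between two endpoints. We offer this as motivation only.

## 3. The Infrared Fixed Point

### 3.1 $\mathcal S_2$

Consider the chain $T_N - H - H - T_N$, and let the two outer nodes become strong first. Each half flows to the one-node theory $\mathcal D=(T_N - H)$. It has $y_T=-y_H=\eta$, where $p_T(\eta)=p_H(-\eta)$. Since $p_T(0)>p_H(0)$, we have $\eta>0$.

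The middle node now has $\sigma=-2\eta<0$, so its coupling flows to zero. The endpoint is $\mathcal D\oplus\mathcal D$ together with a free vector multiplet, and not the point $y=0$ proposed in [1].

### 3.2 General quivers

Call $S$ **stable** if there are numbers $\lambda_e$, positive on $S$ and zero elsewhere, with $\lambda(v)=p_v(y^S_v)$ for all $v$. This is a property of $\Gamma_S$ alone. We call $\Gamma$ stable if $E$ is stable. Let
$$\Omega=\{y\in[-1,1]^V:\ \sigma_e\le0\text{ for all }e\in E\}.$$

**Theorem 1.** *(a) $A$ has a unique maximum $y^*$ on $\Omega$. A point $y\in\Omega$ equals $y^*$ if and only if there are multipliers satisfying*
$$\lambda_e\ge0,\qquad\lambda_e\sigma_e=0,\qquad\lambda(v)=p_v(y_v).\tag{3.1}$$
*(b) Exactly one set $S^*$ is both stable and attractive. It consists of the edges on which some solution of (3.1) is positive, and $y^{S^*}=y^*$.*

*Proof.* (a) Existence and uniqueness follow from compactness and strict concavity. If (3.1) holds at $y$, then for any $y'\in\Omega$,
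$$12\big(A(y')-A(y)\big)\le\sum_vp_v(y_v)(y'_v-y_v)=\sum_e\lambda_e\sigma_e(y')\le0 .$$

Conversely, the Karush–Kuhn–Tucker conditions at $y^*$ give (3.1) with $\lambda(v)$ replaced by $\lambda(v)+s_v$. Here $s_v\geq0$ if $y^*_v=1$, $s_v\le0$ if $y^*_v=-1$, and $s_v=0$ otherwise.

If $y_v^*=1$, then $p_v=0$, so $s_v=\lambda(v)=0$. If $y^*_v=-1$, then $p_v>0$, so some edge at $v$ has $\lambda_e>0$. Its other end then has $y^*=1$, which contradicts the previous case. So all $s_v$ vanish.

(b) The solutions $\lambda$ of (3.1) form a convex set, so one of them is positive on all of $S^*$. For this $\lambda$, (3.1) implies $\sigma_e=0$ on $S^*$, equation (2.3) on each bipartite component of $\Gamma_{S^*}$, and $y=1$ at isolated vertices. Hence $y^{S^*}=y^*$, the set $S^*$ is stable, and (i) holds.

Now let $\nu$ be as in (ii). For small $\epsilon>0$, $\lambda+\epsilon\nu$ is non-negative and has the same vertex sums as $\lambda$. Also
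$$\sum_e(\lambda_e+\epsilon\nu_e)\sigma_e=\sum_vy^*_v\lambda(v)=\sum_e\lambda_e\sigma_e=0.$$
Every term on the left is non-positive, so each one vanishes. Thus $\lambda+\epsilon\nu$ solves (3.1), and $\nu$ vanishes outside $S^*$. This proves (ii).

Conversely, let $S$ be stable, with multipliers $\lambda$, and attractive. By (i), $y^S\in\Omega$, and (3.1) holds there. So $y^S=y^*$ and $S\subset S^*$. For any other solution $\lambda'$, apply (ii) to $\nu=\lambda'-\lambda$. It shows that $\lambda'$ vanishes outside $S$. Hence $S=S^*$. ∎

We have not assumed that the $\lambda_e$ are squared couplings. Their positivity is a consequence of the assumptions.

**Theorem 2.** *Under (A1) and (A2), the nodes that interact in the infrared are exactly those of $S^*$. In particular, $\Gamma$ is fully interacting if and only if it is stable.*

*Proof.* We use induction on $|E|$, the case $E=\emptyset$ being trivial.

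Suppose $S^*\ne E$. The quiver $\Gamma_{S^*}$ is stable and has fewer edges, so it is fully interacting by induction. Take the scales of the other nodes to be very small. The flow approaches the fixed point of $\Gamma_{S^*}$ while those couplings are still weak. They then decay, because $S^*$ is attractive. By (A2), the endpoint has the same $S$ for all scales.

Suppose $S^*=E$, and that the flow ends at some $S\neq E$. Then $S$ is attractive, since the other couplings flow to zero. By (A1), $\Gamma_S$ is fully interacting, so $S$ is stable by induction. This contradicts the uniqueness in Theorem 1. ∎

**Extra adjoints.** Suppose a node couples to two legs and also to an adjoint, as in $\mathcal S_{\ell,k}$. Let the rest of the quiver flow first. The adjoint is then free, and the anomaly of this node is $\frac N6(y_u+y_v-2)\le0$. In the marginal case, its coupling is the only one charged under the $U(1)$ that rotates the adjoint, so it is marginally irrelevant. By (A2), such a node is always free in the infrared. This extends the observation of [8].

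### 3.3 Solving the maximization

Let $I$ be a nonempty *independent* set of vertices, meaning that no edge has both ends in $I$. Let $\partial I$ be its set of neighbors. Define the **slope** $s(I)\in(-1,1]$ as the unique root of
$$\sum_{v\in I}p_v(s)=\sum_{v\in\partial I}p_v(-s).$$

**Theorem 3.** *(a) If no slope is positive, then $y^*=0$. Otherwise let $m$ be the maximal slope. There is a largest independent set $I_0$ of slope $m$, and $y^*=m$ on $I_0$ and $y^*=-m$ on $\partial I_0$. On the remaining vertices, $y^*$ is the solution for the quiver with $I_0\cup\partial I_0$ deleted.*

*(b) A connected quiver with at least one edge is stable if and only if*
$$\sum_{v\in I}p_v(y^E_v)<\sum_{v\in\partial I}p_v(y^E_v)\tag{3.2}$$
*for every nonempty independent set $I$, except for the two color classes when $\Gamma$ is bipartite.*

Part (a) resembles a Harder–Narasimhan filtration, or the decomposition in [14]. Part (b) is a Hall-type condition of the kind known for fractional matchings [15]. We give direct proofs.

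*Proof.* (a) Put $m=\max_v y^*_v$. By (3.1), any vertex with $y^*_v<1$ has a neighbor with value $-y_v^*$. So $-m\le y^*_v\le m$ for all $v$. For any independent $I$,
$$\sum_Ip_v(m)\le\sum_Ip_v(y^*_v)=\sum_I\lambda(v)\le\sum_{\partial I}\lambda(v)\le\sum_{\partial I}p_v(-m).$$
Thus $s(I)\le m$, and equality requires $y^*=m$ on $I$. If $m=0$, then $y^*=0$ and no slope is positive.

If $m>0$, the set $I_0=\{v:y^*_v=m\}$ is independent, and $y^*=-m$ on $\partial I_0$. An edge at $\partial I_0$ can have $\sigma_e=0$ only if it ends in $I_0$. So all the inequalities are equalities for $I_0$, and $s(I_0)=m$. Moreover $\lambda$ vanishes on the edges leaving $I_0\cup\partial I_0$, so (3.1) restricts to the remaining quiver.

(b) Write $p_v=p_v(y_v^E)>0$ and $p(I)=\sum_Ip_v$. Suppose $\Gamma$ is stable. Then $p(\partial I)-p(I)$ is a positive combination of the $\lambda_e$ on edges that meet $\partial I$ but not $I$. By connectedness, such an edge exists unless $I$ is a color class.

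Conversely, assume (3.2). We must show that $p$ lies in the relative interior of the cone of vertex sums of non-negative $\lambda$. By convex duality, it suffices to show the following. If $\delta\in\mathbb R^V$ has all $\sigma_e(\delta)\le0$, then $p\cdot\delta\le0$, with equality only if all $\sigma_e(\delta)=0$.

For $t>0$, set $I_t=\{\delta>t\}$ and $J_t=\{\delta<-t\}$. Then $I_t$ is independent, $\partial I_t\subset J_t$, and
$$\delta=\int_0^\infty(1_{I_t}-1_{J_t})\,dt,\qquad p\cdot\delta=\int_0^\infty\big(p(I_t)-p(J_t)\big)dt .$$
By (3.2) and (2.3), the last integrand is non-positive. It vanishes only if $I_t$ and $J_t$ are both empty or are the two color classes. In either case, $\sigma_e(1_{I_t}-1_{J_t})=0$ for every $e$. ∎

For example, a connected non-bipartite quiver made only of $T_N$'s is fully interacting exactly when $|\partial I|>|I|$ for all nonempty independent $I$.

## 4. Chains and Networks

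We will use two consequences of Theorem 1. On a tree, the vertex sums determine $\lambda$ uniquely. And if solutions for separate pieces have $\sigma_e<0$ on every edge joining the pieces, then together they solve (3.1), and the joining nodes are free.

Chains of two or three blocks are always stable, since each multiplier equals $p_v$ of an end block.

### 4.1 Lagrangian chains

Let $L_n$ be a chain of $n$ blocks $H$, with the edge $i$ joining blocks $i$ and $i+1$.

For even $n$, (3.1) is solved by $y=0$, with multipliers $p_H(0),0,p_H(0),\dots,p_H(0)$. So $L_n$ splits into $n/2$ copies of SQCD with $N_f=2N$.

For $n=2m+1$, (2.3) gives $y=z_n$ on the odd blocks and $y=-z_n$ on the even ones, where
$$(m+1)p_H(z_n)=m\,p_H(-z_n),\qquad z_n=3n-\sqrt{9n^2-5}.\tag{4.1}$$
With $\delta=p_H(-z_n)-p_H(z_n)>0$, the multipliers are $\lambda_{2j}=j\delta$ and $\lambda_{2j+1}=(m-j)\delta$. So $L_n$ is stable. The $z_n$ decrease with $n$, with $z_1=1$ and $z_3\approx0.282<\frac13$.

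Let $K_n$ be $L_n$ with an $X$ attached at the right end, $n\geq1$. Then $p_X=\kappa p_H$, with $\kappa=\frac{N^2-1}{2N^2}\in[\frac49,\frac12)$. Write $y=w$ on the odd blocks and $y=-w$ on the even ones. Equation (2.3) gives
$$\frac{p_H(w)}{p_H(-w)}=\frac{m+\kappa}{m+1}\quad(n=2m+1),\qquad \frac{p_H(w)}{p_H(-w)}=\frac m{m+\kappa}\quad(n=2m).$$
Both ratios lie in $[\frac49,1)$. The left side is decreasing in $w$ and equals $\frac7{16}<\frac49$ at $w=\frac13$. So $0<w<\frac13$.

With $\delta=p_H(-w)-p_H(w)>0$, the multipliers are $\lambda_{2j}=j\delta$ and $\lambda_{2j+1}=p_H(w)-j\delta$. The smallest odd one is the last. It equals $p_X(-w)$ for odd $n$ and $p_H(-w)-p_X(w)$ for even $n$, and both are positive. So $K_n$ is always stable.

### 4.2 General $\mathcal S_\ell$

Take a chain of $\ell$ blocks $H$ with the same block $B$ at each end. Let $\mathcal D=(B - H)$, and let $\eta$ be the root of $p_B(\eta)=p_H(-\eta)$.

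**Lemma.** *For even $\ell\ge2$ put $z=0$, and for odd $\ell\geq3$ put $z=z_{\ell-2}$. If $\eta<z$, the chain is stable. If $\eta>z$, it splits as $\mathcal D\oplus L_{\ell-2}\oplus\mathcal D$, with $\sigma_e<0$ at the joining nodes.*

*Proof.* If $\eta>z$, the joining edges have $\sigma_e=z-\eta<0$, or $\sigma_e=-2\eta<0$ when $\ell=2$.

Now let $\eta<z$, and label the edges $0,\dots,\ell$. For even $\ell$, $y^E=0$, and the multipliers alternate between $p_B(0)$ and $p_H(0)-p_B(0)$. The latter is positive because $\eta<0$.

For $\ell=2m+1$, the value $x$ on the $B$'s is the root of the decreasing function
$$f(x)=2p_B(x)+m\,p_H(x)-(m+1)p_H(-x).$$
By (4.1), $f(\eta)=m\,p_H(\eta)-(m-1)p_H(-\eta)>0$, so $x>\eta$. Hence $\lambda_0=p_B(x)$ and $\lambda_1=p_H(-x)-p_B(x)$ are both positive.

The multipliers are unique, so $\lambda_{\ell-i}=\lambda_i$. The even ones form an arithmetic progression from $\lambda_0$ to $\lambda_{\ell-1}=\lambda_1$, and the odd ones are their mirror images. So all are positive. ∎

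Evaluating (2.2) at $\pm\frac13$ shows that
$$\eta>\tfrac13\quad\Longleftrightarrow\quad7n_h+8n_v>16N^2 .\tag{4.2}$$
For $T_{N,2}$ we have $7n_h+8n_v=22N^2-46$, so (4.2) holds for $N\ge3$. Both $n_h$ and $n_v$ increase with $k$, so it holds for every $T_{N,k}$, including $T_N$.

**Theorem 4.** *Let the non-Lagrangian blocks be $T_N$, or $T_{N,k}$ with a fixed $k\geq2$. Under (A1) and (A2), the infrared phases are as follows, with all remaining vector multiplets free.*

| quiver | fully interacting for | otherwise |
|---|---|---|
| $\mathcal S_\ell$ | $\ell=0,1,3$ | $\mathcal D\oplus L_{\ell-2}\oplus\mathcal D$ |
| $\mathcal S^\square_\ell$ | $\ell=0,1$ | $\mathcal D\oplus L_\ell$ |
| $\mathcal S^\circ_\ell$ | $\ell=0,1$ | $\mathcal D\oplus K_{\ell-1}$ |
| $\mathcal S_{\ell,k}$ | never | splits at the node with the adjoint |

*The factors $\mathcal D$, $K_n$, and $L_n$ with odd $n\geq3$ are fully interacting. For even $n$, $L_n$ splits into $n/2$ copies of SQCD.*

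*Proof.* The cases $\ell=0,1$ of the first three rows are chains of at most three blocks. The rest of the first row follows from the Lemma, since $z_3<\frac13<\eta<z_1$.

In the next two rows, for $\ell\ge2$, the first block of $L_\ell$ or $K_{\ell-1}$ has $y<\frac13<\eta$. So the edge joining it to $\mathcal D$ has $\sigma_e<0$. The last row was shown in Section 3.2. ∎

The change in the central charge is large. For fixed even $\ell\geq2$ and $N\to\infty$, we have $\eta\to1$, so $a(\mathcal S_\ell)/a(T_N)\to2$. The point $y=0$ would give $27/16$.

### 4.3 Networks

Take any connected loopless graph in which every vertex has degree $d\in\{1,2,3\}$. Put a $T_N$ at each vertex and a chain of $\ell$ bifundamentals along each edge.

**Theorem 5.** *This quiver is stable for $\ell=0,1,3$. The only other stable cases are:*

| $(d,N)$ | further stable $\ell$ |
|---|---|
| $(3,3)$ | all $\ell$ |
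| $(2,3)$ | odd $\ell\le19$ |
| $(3,4)$ | odd $\ell\le13$ |
| $(2,4)$ and $(3,5)$ | $\ell=5$ |

*Proof.* Solve the chain of Section 4.2 with $p_B=p_T/d$. The solution is symmetric under reflection. Copying it onto every edge therefore solves (3.1) for the network. If all the multipliers are positive, the network is stable. If some $\sigma_e<0$, it is not. So the cases $\ell=0,1$ are stable, and the Lemma decides the others.

For $T_N$, $7n_h+8n_v=2(N-1)^2(5N+4)$. By (4.2), $\eta>\frac13$ whenever $(N-1)^2(5N+4)>8dN^2$. This covers $d=1$, $d=2$ with $N\geq5$, and $d=3$ with $N\geq7$. The six remaining cases are:

| $(d,N)$ | equation for $\eta$ | location of the root |
|---|---|---|
| $(2,3)$ | $11\eta^2+102\eta-5=0$ | $z_{19}<\eta\approx0.04876<z_{17}\approx0.04904$ |
| $(2,4)$ | $17\eta^2+108\eta-29=0$ | $z_5<\eta\approx0.258<z_3$ |
| $(3,3)$ | $31\eta^2+258\eta+35=0$ | $\eta<0$ |
| $(3,4)$ | $7\eta^2+44\eta-3=0$ | $z_{13}<\eta\approx0.0675<z_{11}$ |
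| $(3,5)$ | $179\eta^2+930\eta-209=0$ | $z_5<\eta\approx0.216<z_3$ |
| $(3,6)$ | $41\eta^2+186\eta-65=0$ | $\eta\approx0.326>z_3$ |

Comparing each root with $z$ in the Lemma gives the list. ∎

## 5. Flows

Write $A(\Gamma)=A(y^*)$. Including the free vector multiplets, the infrared central charge is
$$\hat a(\Gamma)=A(\Gamma)+2(N^2-1)|E|.$$
As in [1], we identify the endpoint of a flow by performing the deformation in the ultraviolet description. This extends (A2) to the vev or mass.

Both bounds below use one observation: a block can always be added to a point of $\Omega$ with the value $y=-1$. For an $H$ block, this contributes $\hat a_H(-1)=-\frac49N^2$.

### 5.1 Higgsing

Let $v$ be an $H$ block with at least one gauged leg, and take $\langle Q\rangle\propto\mathbf 1$. One $SU(N)$ is broken, and $N^2+1$ of the $2N^2$ chiral fields remain.

If both legs were gauged, the diagonal $SU(N)$ couples to two legs and an adjoint, so it is free by Section 3.2. In either case the endpoint is the infrared theory of $\Gamma-v$ together with free fields:
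$$\hat a_{IR}=A(\Gamma-v)+2(N^2-1)(|E|-1)+\tfrac29(N^2+1).$$
Extending the maximum for $\Gamma-v$ by $y_v=-1$ gives $A(\Gamma)\ge A(\Gamma-v)-\frac49N^2$. Therefore, on every quiver,
$$a_{UV}-a_{IR}\ \ge\ \frac3{32}\Big[2(N^2-1)-\frac49N^2-\frac29(N^2+1)\Big]=\frac{3N^2-5}{24}.\tag{5.1}$$

### 5.2 Quadratic deformations

Give a mass to an $H$ block $v$ whose $j\in\{1,2\}$ gauged legs lead to distinct $H$ blocks. Each of the $j$ adjacent nodes is left with $N_f=N$ and confines with a deformed moduli space [16].

We take the vacuum with vanishing mesons, which is the one studied in [1]. There each neighboring $H$ becomes an adjoint $X$ and two free singlets. Calling the resulting quiver $\Gamma'$,
$$\hat a_{IR}=A(\Gamma')+2(N^2-1)(|E|-j)+\tfrac49j .$$

Start from the maximum for $\Gamma'$. Give each neighboring $H$ the value of the $X$ that replaced it, and set $y_v=-1$. This is a point of $\Omega$ for $\Gamma$. Since $\hat a_H-\hat a_X=(N^2+1)\chi\ge-\frac29(N^2+1)$,
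$$A(\Gamma)\ge A(\Gamma')-\tfrac49N^2-\tfrac{2j}9(N^2+1).$$
It follows that
$$a_{UV}-a_{IR}\ \ge\ \frac{j(16N^2-24)-4N^2}{96}\ \ge\ \frac{N^2-2}8 .\tag{5.2}$$

### 5.3 Discussion

The bounds (5.1) and (5.2) cover the Higgs and mass flows for which violations were reported in [1]. Those violations came from assigning the ultraviolet theory the value $A(y^E)$. The point $y^E$ lies in $\Omega$, so this value is too small whenever $y^E\ne y^*$. A similar resolution occurs in two-adjoint SQCD, where apparent violations arise only when the starting fixed point does not exist [17].

The $a$-theorem also gives a check of Theorem 4 that does not use multipliers. Higgsing $\mathcal S_2$ leaves $T_N\oplus\mathcal D$ and free fields. The discrete symmetries of Section 2.3 forbid the couplings of the new adjoint to the moment maps of the adjacent blocks. We have
$$A(\mathcal D)\ge\hat a_T(1)+\hat a_H(-1),\qquad \hat a_T(1)-\hat a_T(0)=\tfrac1{18}(N-1)^2(5N+4).$$
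If $\mathcal S_2$ had the fixed point $y=0$, this flow would give
$$\hat a_{UV}-\hat a_{IR}\le\tfrac1{18}\big[49N^2-40-2(N-1)^2(5N+4)\big],$$
which is negative for all $N\ge7$. Symmetries overlooked in $\mathcal D$ would be expected only to raise $\hat a_{IR}$. So the inconsistency lies with the proposed ultraviolet fixed point.

## 6. Conclusions

Under (A1) and (A2), a quiver without superpotential is fully interacting exactly when it satisfies (3.2). The presence of an adjoint does not decide the matter. Most of the $\mathcal S_\ell$ and $\mathcal S^\square_\ell$ theories break apart, while $\mathcal S_0^\circ$ and $\mathcal S_1^\circ$ survive. Infinite families of fully interacting theories remain, including the trivalent networks with $\ell=0,1,3$ for every $N\geq3$.

These conclusions do not affect the theories of [4,5], whose superpotentials impose further constraints. Indeed, at a free node with $\sigma_e<0$, the product of moment maps ${\rm Tr}\,\mu_u\mu_v$ has $R=2+\sigma_e/3$ and is a relevant deformation.

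Two questions remain open. We have not excluded accidental symmetries beyond those of the free nodes, which would invalidate (A1). We have also not treated a mass for a bifundamental adjacent to a $T_N$, which leaves a node coupled to the $T_N$ alone.
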